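# A short proof of the Osipov–Parshin theorem on representations of the discrete Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov and Parshin showed that the distributions on a two-dimensional local field contain a family of irreducible representations of the discrete Heisenberg group, parametrised by $\mathbb C^\times/q^{\mathbb Z}$, each with infinite multiplicity. We give a short, self-contained proof of their full theorem. In suitable coordinates the distributions involved are pure tensors, and their linear relations can be read off directly.

## 1. Known results and what is new

The discrete Heisenberg group acts on the space of distributions on a two-dimensional local field. This space was constructed in [OP3], following Kapranov [K]. Parshin [P1, §5.4(v)] asked for the structure of the subrepresentation fixed by the units of the rank-two valuation ring. The main theorem of Osipov and Parshin [OP1, Theorem 2], restated below as Theorem A, describes a family of irreducible representations inside it. Their sequel [OP2] studies the whole spaces of invariants and coinvariants and relates them to harmonic analysis on the value group.

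The simplest earlier proof of Theorem A that I know is the original one. It has three stages.

1. It describes the invariant distributions on the residue field as a projective limit of sequence spaces, and solves an eigenvalue equation in that limit.
2. It computes the kernel of a map $\beta$ from an induced representation to the distributions. This is done by comparing supports, identifying the distributions supported at the origin, and inducting on the length of a relation. The kernel is then shown to be irreducible [OP1, Theorem 1].
3. It determines how the members of the family, and their sums, meet this kernel.

**What is new** is a proof that needs neither the second stage nor the third. We show that, in the coordinates given by powers of a uniformiser, each generating distribution is a *word*
$$\cdots\otimes\delta\otimes\delta\otimes\varphi\otimes\mu\otimes\mu\otimes\cdots,$$
where $\delta$ is the Dirac mass and $\mu$ is Haar measure. Distinct words in linearly independent letters are linearly independent. This one fact gives all the assertions about $\beta$, with no use of supports, of induction on relations, or of the kernel. The coordinates need not be additive, so the argument also covers mixed characteristic. The first stage is replaced by evaluation on balls.

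The other two theorems of [OP1], on the kernel and on theta series, follow from the same formula in a few lines each (§4).

Two ingredients are classical, and we prove both. The uniqueness of eigendistributions on a local field is due to Weil [W]. The irreducibility and classification of the abstract induced representations appear in [BEG, Proposition 2.5], [P2] and [AP], and we use the usual weight argument. The words are suggested by the monomial basis of the semi-infinite wedge space, which was also a model for [K]. Only definitions are taken from the literature.

## 2. Definitions and statement

### The field

As in [OP1], $K$ is one of the following fields.

* $K=k((t))$, where $k$ is a non-archimedean local field with uniformiser $u$ and residue field $\mathbb F_q$.
* $K=M\{\{u\}\}$, the $t$-adic completion of $\operatorname{Frac}\mathcal O_M[[u]]$. Here $M/\mathbb Q_p$ is finite, with uniformiser $t$ and residue field $\mathbb F_q$. In this case put $k=\mathbb F_q((u))$.

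Let $\mathcal O$ be the $t$-adic valuation ring of $K$, so that $\mathcal O/t\mathcal O=k$. Let $\mathfrak o$ be the ring of integers of $k$. Put $B=\mathfrak o((t))$ in the first case and $B=\mathcal O_M[[u]][1/t]$ in the second.

For $s\le r$, the group $E_{s,r}=t^s\mathcal O/t^r\mathcal O$ is locally compact. The images of $u^nB\cap t^s\mathcal O$ form a basis of neighbourhoods of $0$. Multiplication by $t^l$ identifies $k$ with $E_{l,l+1}$.

### Distributions

Write $\mathcal D'(E)$ for the space of linear forms on the locally constant, compactly supported complex functions on $E$. We write $T(S)$ for $T(\mathbf 1_S)$, and $(h_*T)(f)=T(f\circ h)$. On $k$, let $\delta$ be the Dirac mass at $0$, and let $\mu$ be the Haar measure with $\mu(\mathfrak o)=1$. Thus $u_*\delta=\delta$ and $u_*\mu=q\mu$.

The space of distributions on $K$ is
$$\mathcal D'_{\mathcal O}(K)=\varinjlim_{s\to-\infty,\ r\to+\infty}\mathcal D'(E_{s,r}).$$
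The transition maps are:

* direct image along the inclusion $E_{s,r}\subset E_{s-1,r}$;
* inverse image along the projection $E_{s,r+1}\to E_{s,r}$, that is, the transpose of $f\mapsto\int_k f(\,\cdot+t^ry)\,d\mu(y)$.

The Heisenberg group $G$ is $\mathbb Z^3$ with the product
$$(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').$$
It is generated by $X=(1,0,0)$ and $Y=(0,1,0)$. It acts on $\mathcal D'_{\mathcal O}(K)$ by
$$(a,b,c)\,T=q^{-c-ar}\,(u^at^b)_*T,\qquad T\in\mathcal D'(E_{s,r}).\tag{1}$$

*Comparison of notation.* These are the definitions of [OP1] with the lines of Haar measures trivialised. For $s\le r$, let $m_{r,s}$ be the Haar measure on $E_{s,r}$ giving mass $1$ to the image of $B\cap t^s\mathcal O$, and let $m_{s,r}$ be its dual vector. Our $T$ stands for their $T\otimes m_{0,r}$. With $h=u^at^b$, their element $(a,b,c)$ sends this to $h_*T\otimes q^{-c}m_{0,b}\otimes h_*m_{0,r}$. Since $tB=B$ and $u_*\mu=q\mu$, we have $h_*m_{0,r}=q^{-ar}m_{b,b+r}$. Together with $m_{0,b}\otimes m_{b,b+r}=m_{0,b+r}$, this gives (1).

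### The representations

Let $W=\mathcal D'(k)^{\mathfrak o^\times}$. For $\varphi\in W$ and $l\in\mathbb Z$, let $\varphi_l\in\mathcal D'_{\mathcal O}(K)$ be the class of $t^l_*\varphi\in\mathcal D'(E_{l,l+1})$. Let $\Psi$ be the span of all the $\varphi_l$. A unit of the rank-two valuation ring acts on each $E_{i,i+1}$ through $\mathfrak o^\times$, so it preserves the Haar measures and fixes $\Psi$ pointwise.

The subgroup $A=\{(a,0,c)\}$ of $G$ acts on $W$ by $\varphi\mapsto q^{-c-a}u^a_*\varphi$. For an $A$-stable subspace $U\subset W$, the finitely supported induced representation is
$$\operatorname{ind}U=\mathbb C[G]\otimes_{\mathbb C[A]}U=\bigoplus_{l\in\mathbb Z}\Delta(l,U),\qquad \Delta(l,\varphi)=Y^l\otimes\varphi .$$
Since $(a,b,c)Y^l=Y^{l+b}(a,0,c+al)$, we have
$$(a,b,c)\,\Delta(l,\varphi)=q^{-c-a(l+1)}\,\Delta(l+b,u^a_*\varphi).\tag{2}$$
By (1) with $r=l+1$, the $\varphi_l$ transform by the same rule. Hence
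$$\beta:\operatorname{ind}W\to\Psi,\qquad \Delta(l,\varphi)\mapsto\varphi_l,$$
is a surjection of $G$-representations.

For $\alpha\in\mathbb C^\times$ put
$$\Phi_\alpha=\{\varphi\in W: u_*\varphi=\alpha\varphi\},\qquad \Psi_\alpha=\operatorname{ind}\Phi_\alpha .$$
Let $W_{\rm sm}\subset W$ consist of the distributions $f\mu$ with $f$ locally constant on $k$ and $\mathfrak o^\times$-invariant. In [OP1], the $A$-modules $W$ and $W_{\rm sm}$ are called $\sigma$ and $\sigma_2$.

**Theorem A** ([OP1, Theorem 2]).

1. *Each $\Psi_\alpha$ is irreducible, and $\beta$ is injective on it.*
2. *$\Psi_q\subset\operatorname{ind}W_{\rm sm}$, and $\Psi_\alpha\cap\operatorname{ind}W_{\rm sm}=0$ for $\alpha\ne q$.*
3. *$\beta(\Psi_1)=\beta(\Psi_q)$. If $\alpha\ne\alpha'$ and $\{\alpha,\alpha'\}\ne\{1,q\}$, then $\beta(\Psi_\alpha)\cap\beta(\Psi_{\alpha'})=0$.*
4. *The sums $\sum_{\alpha}\Psi_\alpha\subset\operatorname{ind}W$ and $\sum_{\alpha\ne1}\beta(\Psi_\alpha)\subset\Psi$ are direct.*
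5. *$\Psi_\alpha\cong\Psi_{\alpha'}$ if and only if $\alpha'\in\alpha q^{\mathbb Z}$. Thus $\Psi$ contains irreducible representations parametrised by $\mathbb C^\times/q^{\mathbb Z}$, each with at least countably infinite multiplicity.*

## 3. The proof

**Lemma 1 (letters).** *The space $\Phi_\alpha$ is spanned by one distribution $g_\alpha$, with $g_\alpha(u^n\mathfrak o)=\alpha^{-n}$ for all $n\in\mathbb Z$. The $g_\alpha$ are linearly independent, $g_1=\delta$, and $g_q=\mu$.*

*Proof.* Averaging over the compact group $\mathfrak o^\times$ identifies $W$ with the dual of the space of $\mathfrak o^\times$-invariant test functions. The indicators of the balls $u^n\mathfrak o$ form a basis of that space. So an element of $W$ is given by an arbitrary sequence of masses $c_n=\varphi(u^n\mathfrak o)$. The equation $u_*\varphi=\alpha\varphi$ reads $c_{n-1}=\alpha c_n$, whose solutions are $c_n=c_0\alpha^{-n}$. The masses of $\delta$ and $\mu$ are $1$ and $q^{-n}$. Finally, eigenvectors with distinct eigenvalues are linearly independent. ∎

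**Lemma 2 (words).** *We have $\delta_l=\mu_{l+1}$ for all $l$. If $\mathcal B\subset W$ is a linearly independent set containing $\delta$ and $\mu$, then the vectors*
$$\varphi_l\qquad(\varphi\in\mathcal B\setminus\{\delta\},\ l\in\mathbb Z)$$
*are linearly independent.*

*Proof.* Choose a section $\tau:k\to\mathcal O$ of the residue map as follows. For $k((t))$, take the inclusion. For $M\{\{u\}\}$, put $\tau(\sum a_ju^j)=\sum\tilde a_ju^j$, using fixed representatives $\tilde a\in\mathcal O_M$ of the elements $a\in\mathbb F_q$, with $\tilde0=0$. In both cases $\tau(0)=0$. Also $x-y\in u^n\mathfrak o$ implies $\tau(x)-\tau(y)\in u^nB$, so $\tau$ is continuous modulo every power of $t$.

The map
$$k^{r-s}\to E_{s,r},\qquad (x_s,\dots,x_{r-1})\mapsto x=\sum_i\tau(x_i)t^i,$$
is therefore a homeomorphism. Its inverse reads off $x_s$ as the residue of $t^{-s}x$, subtracts $\tau(x_s)t^s$, and repeats.

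In these coordinates, the inclusion $E_{s,r}\subset E_{s-1,r}$ prefixes a zero. The projection $E_{s,r+1}\to E_{s,r}$ forgets $x_r$, and translation by $t^ry$ along its fibres replaces $x_r$ by $x_r+y$. So the two transition maps are
$$T\mapsto\delta\otimes T\qquad\text{and}\qquad T\mapsto T\otimes\mu .$$
They are injective, and for $s\le l<r$ they give
$$\varphi_l=\underbrace{\delta\otimes\cdots\otimes\delta}_{\text{places }s,\dots,l-1}\otimes\,\varphi\,\otimes\underbrace{\mu\otimes\cdots\otimes\mu}_{\text{places }l+1,\dots,r-1}\quad\text{in }\mathcal D'(E_{s,r}).\tag{3}$$
In particular, $\delta_l$ and $\mu_{l+1}$ are the same word.

Now take finitely many distinct pairs $(l,\varphi)$ with $\varphi\in\mathcal B\setminus\{\delta\}$, and write the $\varphi_l$ in a common $\mathcal D'(E_{s,r})$. The words (3) are distinct, because $l$ and $\varphi$ are the place and the value of the first letter other than $\delta$. Choose test functions on $k$ dual to the finitely many letters that occur. The corresponding products of these functions are dual to the words, so the words are linearly independent. ∎

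**Proof of Theorem A.** By Lemma 1, the vectors $e_{\alpha,l}=\Delta(l,g_\alpha)$ are linearly independent, and those with a fixed $\alpha$ form a basis of $\Psi_\alpha$.

*The map $\beta$.* Apply Lemma 2 to $\mathcal B=\{g_\alpha:\alpha\in\mathbb C^\times\}$. The vectors $\beta(e_{\alpha,l})$ with $\alpha\ne1$ are linearly independent, and $\beta(e_{1,l})=\beta(e_{q,l+1})$. This proves parts 3 and 4 and the injectivity in part 1.

*Irreducibility and isomorphisms.* By (2),
$$Xe_{\alpha,l}=\alpha q^{-l-1}e_{\alpha,l},\qquad Ye_{\alpha,l}=e_{\alpha,l+1}.\tag{4}$$
For fixed $\alpha$, these eigenvalues of $X$ are distinct. Given a nonzero vector of $\Psi_\alpha$, a product of factors $X-\alpha q^{-j-1}$ removes all but one of its terms. Thus a nonzero subrepresentation contains one $e_{\alpha,l}$, and by applying $Y^{\pm1}$ it contains them all. This completes part 1.

The set of eigenvalues of $X$ on $\Psi_\alpha$ is $\alpha q^{\mathbb Z}$, so this coset is an isomorphism invariant. Conversely, by (4), the map $e_{\alpha,l}\mapsto e_{q^n\alpha,\,l+n}$ is an isomorphism $\Psi_\alpha\to\Psi_{q^n\alpha}$. Each coset has infinitely many elements other than $1$, so part 4 gives the multiplicity. This proves part 5.

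*Smooth vectors.* We have $g_q=\mu\in W_{\rm sm}$. If $g_\alpha=f\mu$ with $f$ locally constant, then evaluation on $u^n\mathfrak o$ gives $\alpha^{-n}=f(0)q^{-n}$ for all large $n$. Hence $\alpha=q$. Since $\Psi_\alpha\cap\operatorname{ind}W_{\rm sm}=\operatorname{ind}(\Phi_\alpha\cap W_{\rm sm})$, part 2 follows. ∎

## 4. The other two theorems of Osipov and Parshin

The kernel theorem, on which the original proof rests, is now a corollary.

**Theorem B** ([OP1, Theorem 1]). *The kernel of the $G$-equivariant surjection $\beta$ has the basis*
$$v_l=\Delta(l,\delta)-\Delta(l+1,\mu),\qquad l\in\mathbb Z.$$
*It is irreducible, and isomorphic to the representation induced from the character $(a,0,c)\mapsto q^{-c}$ of $A$.*

*Proof.* Extend $\{\delta,\mu\}$ to a basis $\mathcal B$ of $W$. The $v_l$, together with the $\Delta(l,\varphi)$ for $\varphi\in\mathcal B\setminus\{\delta\}$, form a basis of $\operatorname{ind}W$. By Lemma 2, $\beta$ kills the first family and sends the second to a linearly independent family. So the $v_l$ form a basis of $\ker\beta$.

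By (2), $Xv_l=q^{-l-1}v_l$ and $Yv_l=v_{l+1}$. By (4), the map $v_l\mapsto e_{q,l+1}$ is then an isomorphism onto the irreducible representation $\Psi_q$. Finally, $A$ acts on $\Phi_q$ by $q^{-c}$. ∎

Now let $K=k((t))$, as in [OP1, §5]. For $d\in\mathbb Z$, the loop rotation
$$R_d:\ \sum x_it^i\mapsto\sum u^{di}x_it^i$$
acts on $\mathcal D'_{\mathcal O}(K)$ by direct image on both factors of $T\otimes m_{0,r}$. The extended group $\tilde G=G\rtimes\mathbb Z$ acts by $(a,b,c,d)=(a,b,c)\circ R_d$. As in [OP1], the trace of an operator on $\beta(\Psi_\alpha)$ means the series of its diagonal entries in the basis $(g_\alpha)_l$.

**Theorem C** ([OP1, Theorem 3]). *Each $\beta(\Psi_\alpha)$ is $\tilde G$-stable. The trace of $(a,b,c,d)$ is the zero series if and only if $b\ne0$, and*
$$\operatorname{Tr}(a,0,c,d)=q^{-c-a}\alpha^a\sum_{l\in\mathbb Z}q^{-al-dl(l+1)/2}\,\alpha^{dl}.$$
*This series converges for $d>0$.*

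*Proof.* Use (3) with $r>\max(l,0)$. The rotation applies $u_*^{di}$ to the letter in place $i$. It therefore multiplies the word $(g_\alpha)_l$ by
$$\alpha^{dl}\prod_{l<i<r}q^{di}=\alpha^{dl}\,q^{dr(r-1)/2-dl(l+1)/2}.$$
It multiplies $m_{0,r}$, the dual vector of $\mu^{\otimes r}$, by $q^{-dr(r-1)/2}$. Combining this with (2) gives
$$(a,b,c,d)\,(g_\alpha)_l=q^{-c-a(l+1)-dl(l+1)/2}\,\alpha^{a+dl}\,(g_\alpha)_{l+b}.\tag{5}$$
All the assertions follow from (5). ∎

**Remark.** The last proposition of the arXiv version of [OP1] states that the $\tilde G$-representations $\beta(\Psi_\alpha)$, $\alpha\ne1$, are pairwise non-isomorphic. This needs a small correction, which does not affect Theorems A–C. By (4), every $G$-isomorphism $\beta(\Psi_\alpha)\to\beta(\Psi_{q^n\alpha})$ is a scalar multiple of $(g_\alpha)_l\mapsto(g_{q^n\alpha})_{l+n}$. By (5), this map commutes with the rotations exactly when $\alpha^nq^{n(n-1)/2}=1$. For example, $\beta(\Psi_{q^{-1}})\cong\beta(\Psi_{q^2})$ as $\tilde G$-representations.
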